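# A short proof of the invariance of the elliptic genus of phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Libgober proved that K-equivalent phases of an $N=2$ theory have the same elliptic genus. His proof rests on the equivariant elliptic McKay correspondence and the change of variables formula, and through them on weak factorization. We give a direct proof. We place the two orbifolds to be compared over the points $0$ and $\infty$ of $\mathbb P^1$ and give them log discrepancies $\varepsilon$ and $-\varepsilon$. The equivariant elliptic genus of the total space vanishes, and its residue at $\varepsilon=0$ is the difference of the two genera.

## 1. Introduction

The main theorem of [L] (Theorem 5.3 there, Corollary 2 below) says that a crepant birational morphism between two phases preserves the elliptic genus. It includes the Landau–Ginzburg/Calabi–Yau and hybrid/Calabi–Yau correspondences.

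**Known proofs.** Libgober deduces the theorem from the change of variables formula of Borisov–Libgober [BL1] (see also Wang [Wa]) and from their McKay correspondence [BL2], made equivariant by Waelder [W1]. Besides resolution of singularities and localization, these results use:

- the weak factorization theorem [AKMW];
- a blow-up formula for the orbifold elliptic class;
- a push-forward formula for toroidal morphisms, with the accompanying theta identities for fans.

Waelder [W2, W3] found a more conceptual proof of the blow-up formula, using rigidity for toric pairs, but it still needs weak factorization to treat a general birational map. Direct residue arguments exist in special cases: for linear models [BEHT], and for smooth quotients separated by a simple wall with weights $\pm1$ (H. Liu [Liu]).

**What is new.** We prove the full theorem without any of the three ingredients above. One vanishing argument (Proposition 3), applied to one explicit space (Proposition 4), gives both the change of variables formula and the McKay correspondence for the genus. It works for all finite groups and tori. The statements are due to the authors cited; the contribution here is the proof.

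The vanishing argument follows the rigidity proofs of Bott–Taubes, Hirzebruch and Krichever [BT, Hi, Kr]; see [DLM, Ha] for orbifolds. Opposite log discrepancies at the two ends of $\mathbb P^1$ appear in [W3]. Our space combines Włodarczyk's birational cobordism [Wł] with the root construction [C] and Abhyankar's lemma. What we need of these ideas is proved below.

**Quoted results.** We work over $\mathbb C$. A *boundary* on a smooth variety with a group action is a finite family of smooth invariant divisors, possibly disconnected, that cross normally. Apart from textbook facts, we use two theorems.

**Resolution** [Te, Theorems 1.1.6 and 1.1.13]. *Let an algebraic group act on a variety $W$, and let $O\subset W$ be a smooth dense invariant open set with a boundary. There is an equivariant projective birational morphism $M\to W$, an isomorphism over $O$, such that $M$ is smooth and the union of $M\setminus O$ with the given boundary is the support of a boundary.*

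To obtain this form, first blow up $W\setminus O$ and the closures of the given divisors, so that they become Cartier.

**Localization** [M, Theorem 2.1]. *If a circle acts on a compact complex orbifold $\mathcal Z$, then every equivariant class $\eta$ satisfies*
$$\int_{\mathcal Z}\eta=\sum_{\mathcal F}\int_{\mathcal F}\frac{\eta|_{\mathcal F}}{\operatorname{eu}(N_{\mathcal F/\mathcal Z})},$$
*where $\mathcal F$ runs over the fixed components.*

Here $\operatorname{eu}$ is the Euler class, and orbifold integrals include division by the order of the generic stabilizer.

## 2. Statement

Put $e(x)=\exp(2\pi i x)$, fix $\tau$ in the upper half plane, and let $\Lambda=\mathbb Z+\mathbb Z\tau$. The odd Jacobi theta function $\theta$ has simple zeros exactly on $\Lambda$, and
$$\theta(x+1)=-\theta(x),\qquad \theta(x-\tau)=-e(x-\tau/2)\,\theta(x).$$
For real $\alpha,\beta$ set
$$\phi_c(x;\alpha,\beta)=e(c\beta)\,\frac{\theta(x+\alpha-\beta\tau-c)}{\theta(x+\alpha-\beta\tau)\,\theta(-c)} .$$
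This depends only on $\alpha,\beta$ modulo $1$, and
$$\phi_c(x;\alpha+p,\beta+q)=e(cq)\,\phi_c(x+p-q\tau;\alpha,\beta).\tag{1}$$
For a vector bundle $\mathcal V$ with two commuting unitary automorphisms, put $\phi_c(\mathcal V)=\prod_j\phi_c(x_j;\alpha_j,\beta_j)$. Here $x_j$ runs over the Chern roots of the joint eigenbundles, and $e(\alpha_j),e(\beta_j)$ are the corresponding eigenvalues.

Let a torus $T$ act on a normal quasi-projective variety $X$ of dimension $n$. Let $\Delta$ be an invariant $\mathbb Q$-divisor with $K_X+\Delta$ $\mathbb Q$-Cartier, and let $P$ be a compact connected component of $X^T$.

A *presentation* of $(X,\Delta)$ consists of a smooth quasi-projective $T$-variety $V$, a faithful commuting action of a finite group $\Gamma$, and an equivariant proper birational morphism $V/\Gamma\to X$. Writing $\pi:V\to X$ for the induced map, we require that
$$K_V+\sum_k(1-a_k)D_k=\pi^*(K_X+\Delta)\tag{2}$$
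for a boundary $\{D_k\}$ and numbers $a_k>0$, the *log discrepancies*. As usual, the two sides of (2) are compared by pulling back forms.

Write $\mathcal T$ for tangent bundles. For a smooth subvariety $Z$ fixed by a commuting pair of automorphisms, put
$$\Omega_Z=\operatorname{eu}(\mathcal T_Z)\;\phi_z(\mathcal T_V|_Z)\prod_k\frac{\phi_{a_kz}(\mathcal O(D_k)|_Z)}{\phi_z(\mathcal O(D_k)|_Z)}.\tag{3}$$
We write $\Omega_Z(u)$ for the same expression in equivariant Chern roots, with equivariant parameter $u$. The contribution of $P$ to the orbifold elliptic genus is
$$\operatorname{Ell}(V,\Gamma;P)(u,z)=\frac{\theta(-z)^n}{|\Gamma|}\sum_{gh=hg}\ \sum_Z\int_Z\Omega_Z(u),\qquad u\in\operatorname{Lie}T,\tag{4}$$
where $Z$ runs over the components of $V^g\cap V^h\cap V^T$ lying over $P$. This is [L, Definitions 4.2 and 4.3]. Dividing the Chern roots inside $\theta$ by $2\pi i$, as is done there, does not change the integrals.

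Formula (3) is read after the following cancellations.

- **(a)** The Euler class cancels the poles of the factors $\phi_z(x_j;0,0)$ coming from $\mathcal T_Z$.
- **(b)** By normal crossings, $\bigoplus_{D_k\supset Z}\mathcal O(D_k)|_Z$ is a quotient of the normal bundle of $Z$. So the denominators with $D_k\supset Z$ cancel against factors of $\phi_z(\mathcal T_V|_Z)$.
- **(c)** If $Z\not\subset D_k$, the canonical section shows that automorphisms fixing $Z$ act trivially on $\mathcal O(D_k)|_Z$. With $d_k=c_1(\mathcal O(D_k))$, the $k$-th factor is then
$$\frac{\theta(d_k-a_kz)\,\theta(-z)}{\theta(d_k-z)\,\theta(-a_kz)}=1+O(d_k).$$

In particular, the $k$-th factor is $1$ if $a_k=1$ or if $D_k$ misses $Z$. Splitting $D_k$ into disjoint invariant pieces does not change (3), because their classes have product zero. Each remaining denominator in (4) depends on $u$ alone or on $z$ alone. So when $T=\mathbb C^*$, we may restrict (4) to $u=z$.

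**Theorem 1.** *The function $\operatorname{Ell}(V,\Gamma;P)$ is the same for all presentations $(V,\Gamma)$ of $(X,\Delta)$.*

In [L, Definition 4.4], a phase is a GIT quotient $X=\mathcal L/\!/_\kappa G$ with a $\mathbb C^*$-action. It is given as $\widetilde X/\Gamma$, where $\widetilde X$ is smooth or klt and a finite cover $T$ of $\mathbb C^*$ acts on $\widetilde X$, commuting with $\Gamma$. Its elliptic genus $\operatorname{Ell}(X,P)$ is (4) at $u=z$, with $\Delta=0$ and with $V$ equal to $\widetilde X$ or an equivariant log resolution of it. The parameter $u$ is normalized by the original $\mathbb C^*$.

**Corollary 2** ([L, Theorem 5.3]). *Let $\psi:X_1\to X_2$ be an equivariant proper birational morphism of phases with $\psi^*K_{X_2}=K_{X_1}$. Let $P$ be a compact fixed component of $X_2$, and let $P_i$ be the fixed components of $X_1$ mapping into $P$. Then*
$$\sum_i\operatorname{Ell}(X_1,P_i)=\operatorname{Ell}(X_2,P).$$

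*Proof.* Take a common cover $T$ of $\mathbb C^*$. Since $\psi^*K_{X_2}=K_{X_1}$, a presentation of $X_1$ is also a presentation of $X_2$, with the same log discrepancies. Its contribution over $P$ is the sum of its contributions over the $P_i$. Apply Theorem 1 and set $u=z$. ∎

The two finite groups need not be equal or abelian. Two conventions deserve comment.

*Ramification.* If $V\to X$ ramifies along a divisor, that divisor enters (2). This is implicit in [L], whose proof identifies the genus of a phase with the singular elliptic genus of $X$. It is also necessary. Take $X=\mathbb C^2/\{\pm1\}$ with weights $u/2$, and let $u=z\to0$. Each of the four pairs $(g,h)$ contributes $\tfrac12$ to (4) for $V=\mathbb C^2$. For $V=\operatorname{Bl}_0\mathbb C^2$ it contributes $\tfrac12$ if the exceptional divisor is included, and $1$ if it is omitted.

*Components upstairs.* One may instead take $P$ in $\widetilde X_2$ and the $P_i$ in $\widetilde X_1$, for a $\Gamma$-equivariant lift of $\psi$. This divides both sides by the number of $\Gamma$-translates of $P$.

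## 3. The genus as a sum over sectors

We need slightly more general orbifolds than finite quotients. From now on $G=\Gamma\times H$, with $\Gamma$ finite and $H$ a torus. A *model* of $(X,\Delta)$ is a smooth $(G\times T)$-variety $M$ with a $G$-invariant, $T$-equivariant map $\pi:M\to X$ such that:

1. $G$ acts properly, and preimages of compact sets are compact modulo $G$;
2. $\pi$ is a principal $G$-bundle over a dense open set;
3. equation (2) holds on $M$ for a boundary $\{D_k\}$ and rational numbers $a_k$.

For smooth $H$-invariant $Z\subset M$, the symbols $\mathcal T_Z$, $K_Z$ and $\int_Z$ now refer to the orbifold $[Z/H]$. Thus $\mathcal T_Z=TZ/\operatorname{Lie}H$. A presentation is a model with $H=1$.

Write $u=u_1-u_2\tau$, where $u_1,u_2$ are real cocharacters of $T$, and put $s=e(u_1)$ and $s'=e(u_2)$. Fix $u$ so that $s$ generates a Zariski dense subgroup of $T$, and then take $z$ generic. Such pairs $(u,z)$ are dense, so it suffices to prove Theorem 1 for them.

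An *$(s,s')$-sector* is a triple $(g,h,Z)$, where $g,h\in G$ commute and $Z$ is a connected component of $M^{gs}\cap M^{hs'}$ lying over $P$.

The orbifold $[Z/H]$ is compact, because $P$ is a compact component of $X^s=X^T$. There are finitely many sectors. Indeed, for $\gamma\in\Gamma$ the diagonalizable group $\langle\gamma\rangle\times H\times T$ has finitely many stabilizers on $M$, and each maps to $T$ with finite kernel. The same fact shows that $gs$ and $hs'$ lie in compact subgroups, so their eigenvalues have modulus one.

If no $a_k$ is zero, define
$$\mathcal E(M)=\frac1{|\Gamma|}\sum_{(g,h,Z)}\int_Z\Omega_Z,\tag{5}$$
where (3) is formed with the automorphisms $gs,hs'$ and with ordinary Chern roots.

The part of $\mathcal T_M|_Z$ fixed by both automorphisms is exactly $\mathcal T_Z$. Also, $\theta(\alpha-\beta\tau)\ne0$ unless $\alpha,\beta\in\mathbb Z$. So (a)–(c) give the following key fact.

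> $(*)$ On a sector, $\Omega_Z$ is a power series in the Chern roots, with no poles.

For a presentation we have $V^{gs}\cap V^{hs'}=V^g\cap V^h\cap V^T$, since $(gs)^{|\Gamma|}=s^{|\Gamma|}$ generates a dense subgroup of $T$. Applying (1) to each factor of (3), and using (2), we get
$$\mathcal E(V)=\theta(-z)^{-n}\,e\big(\chi(u_2)z\big)\operatorname{Ell}(V,\Gamma;P)(u,z),\tag{6}$$
where $\chi$ is the $T$-weight of $-(K_X+\Delta)$ along $P$. The prefactor does not depend on $V$. It therefore suffices to show that $\mathcal E(V)$ does not depend on $V$.

## 4. The two ends of a cobordism

Let $S=\mathbb C^*$ act on $X\times\mathbb P^1$ by scaling the coordinate $t$ of $\mathbb P^1$. A *cobordism* is a model $M$, for the torus $T\times S$, of the pair
$$\big(X\times\mathbb P^1,\ \ \Delta\times\mathbb P^1+X\times0+X\times\infty\big)$$
with the following properties.

- The boundary contains the support of $\operatorname{div}t$.
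- Two boundary divisors $M_0$ and $M_\infty$, the *ends*, are fixed pointwise by $S$ and are models of $(X,\Delta)$. The orders of $t$ along them are $1$ and $-1$.
- Every other boundary divisor has $a_k>0$.

The ends have log discrepancy $0$. The residue of $\omega\wedge dt/t$ along an end is $\pm\omega$. So, by adjunction, the other $D_k$ cut out the boundary of each end, with the same numbers $a_k$.

**Proposition 3.** *The ends of a cobordism satisfy $\mathcal E(M_0)=\mathcal E(M_\infty)$.*

*Proof.* For small $\varepsilon\ne0$, form the classes $\Omega$ on $M$ using the numbers
$$a_k(\varepsilon)=a_k+\varepsilon\operatorname{ord}_{D_k}t .$$
The ends now have coefficients $\varepsilon$ and $-\varepsilon$.

**Step 1: the fixed point sum.** Let $\xi$ be the standard cocharacter of $S$. A point of $[M/H]$ is $S$-fixed when the vector field $\xi+\nu$ vanishes there for some $\nu\in\operatorname{Lie}H$. Since $H$ has finite stabilizers, $\nu$ is unique, rational, and locally constant on the fixed locus.

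Consider the triples $(g,h,F)$, where $[F/H]$ is a component of the $S$-fixed locus of an $(s,s')$-sector $(g,h,Z)$ over $P\times\mathbb P^1$. On $F$, a Chern root $x$ of $(\xi+\nu)$-weight $w$ has $S$-equivariant extension $x+wv$. Define the meromorphic function
$$\Phi_\varepsilon(v)=\frac1{|\Gamma|}\sum_{(g,h,F)}\int_F\Omega_F(v),\qquad v\in\mathbb C.$$

Let $w_j$ and $m_k$ be the weights of $\xi+\nu$ on $\mathcal T_M|_F$ and $\mathcal O(D_k)|_F$. The $\mathbb Q$-line bundle $K_M+\sum(1-a_k)D_k$ has weight $0$, because it is locally generated by the $(H\times S)$-invariant forms $\omega\wedge dt/t$, with $\omega$ a local generator of $K_X+\Delta$. The bundle $\mathcal O(\operatorname{div}t)$ has weight $1$. Hence, for every $F$,
$$\sum_jw_j+\sum_k\big(a_k(\varepsilon)-1\big)m_k=\varepsilon.\tag{7}$$

**Step 2: $\Phi_\varepsilon=0$.** For real $p,q$, consider the sectors over $P\times\mathbb P^1$ of the shifted pair $\big(s\,e(p\xi),\ s'e(q\xi)\big)$. Since $S$ acts trivially on $X$, the arguments of §3 apply: these sectors are finite in number, compact modulo $H$, and satisfy $(*)$. Their $S$-equivariant integrals therefore give a power series
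$$\Psi_{p,q}(v)=\frac1{|\Gamma|}\sum_{(g,h,Z)}\int_Z\Omega_Z(v)\ \in\ \mathbb C[[v]].$$
By construction, it depends only on $p,q$ modulo $1$.

Compute this series by localization. The $S$-fixed components of the shifted sectors correspond bijectively to the triples of Step 1, by
$$(g,h,F)\longmapsto\big(g\,e(p\nu),\ h\,e(q\nu),\ F\big).$$
Indeed, this multiplies the two automorphisms $gs$ and $hs'$ by $e(p(\xi+\nu))$ and $e(q(\xi+\nu))$, which fix the zero set of $\xi+\nu$ pointwise. On a root of weight $w$, it replaces $(\alpha,\beta)$ by $(\alpha+pw,\beta+qw)$.

Division by the normal Euler class turns $\operatorname{eu}(\mathcal T_Z)$ into $\operatorname{eu}(\mathcal T_F)$. So (1) and (7) give an identity of Laurent series at $v=0$:
$$\Psi_{p,q}(v)=e(\varepsilon zq)\,\Phi_\varepsilon(v+p-q\tau).$$
The left side has no pole, and $p-q\tau$ is an arbitrary complex number. Thus $\Phi_\varepsilon$ is entire. Periodicity in $p$ and $q$ gives
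$$\Phi_\varepsilon(v+1)=\Phi_\varepsilon(v),\qquad e(\varepsilon z)\,\Phi_\varepsilon(v-\tau)=\Phi_\varepsilon(v).$$
Writing $\Phi_\varepsilon(v)=\sum_l c_l\,e(lv)$, we obtain $c_l\big(e(\varepsilon z-l\tau)-1\big)=0$. Since $\varepsilon z\notin\Lambda$, every $c_l$ vanishes.

**Step 3: let $\varepsilon\to0$.** Fix a generic $v$ and multiply the equation $\Phi_\varepsilon(v)=0$ by $\theta(-\varepsilon z)$. The ends have normal weights $\pm1$, so they are components of the $S$-fixed locus. Hence each $F$ either lies in one end or misses both.

If $F$ misses both ends, the factors of the ends in (3) equal $1$. All other $a_k$ are nonzero, so the term of $F$ is regular at $\varepsilon=0$ and contributes $0$ in the limit.

The triples with $F\subset M_0$ are exactly the sectors of $M_0$. For these, $\Omega_F(v)$ is the integrand of (5) for $M_0$, with coefficients $a_k(\varepsilon)$, times the single normal factor $\phi_{\varepsilon z}(\mathcal O(M_0)|_F)$. The same holds for $M_\infty$, with $\phi_{-\varepsilon z}$. Directly from the definition,
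$$\lim_{c\to0}\theta(-c)\,\phi_{\pm c}(x;\alpha,\beta)=\pm1,$$
locally uniformly in $x$ away from the poles. The limit of our equation is therefore $\mathcal E(M_0)-\mathcal E(M_\infty)=0$. ∎

## 5. Construction of the cobordism

Let $(V_1,\Gamma_1)$ and $(V_2,\Gamma_2)$ be presentations, and discard their boundary divisors with $a_k=1$. Choose a smooth dense invariant open set $U\subset X\setminus\operatorname{Supp}\Delta$ over which both are principal bundles. Their boundaries lie over $X\setminus U$.

Resolve the closure of $U$ in $(V_1/\Gamma_1)\times_X(V_2/\Gamma_2)$. This gives a smooth quasi-projective $T$-variety $Y\supset U$, projective over both quotients, such that $Y\setminus U$ is a boundary $E_1,\dots,E_r$. Put $N=|\Gamma_1||\Gamma_2|$ and $H=(\mathbb C^*)^r$.

**Roots.** Let $B$ be a variety with effective Cartier divisors $C_1,\dots,C_r$, whose canonical sections are $\sigma_i$. Define
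$$R(B)=\big\{(b,\ell_i,\rho_i):\ b\in B,\ \ 0\ne\ell_i\in\mathcal O(C_i)_b,\ \ \rho_i\in\mathbb C,\ \ \sigma_i(b)=\rho_i^N\ell_i\big\}.$$
An element $(c_i)\in H$ acts by $(\ell_i,\rho_i)\mapsto(c_i^{-N}\ell_i,\ c_i\rho_i)$. The space $R(B)$ is finite and flat over the principal bundle of frames $(\ell_i)$. So $H$ acts properly, with compact quotient over compact subsets of $B$. Away from the $C_i$, the coordinates $\rho_i$ identify $R(B)$ with $B\times H$. Group actions on $B$ preserving each $C_i$ lift to $R(B)$, fixing the $\rho_i$.

Let $R=R(Y)$, formed with the divisors $E_i$. Since these cross normally, $R$ is smooth and the divisors $\{\rho_i=0\}$ form a boundary. Thus $R$ is a model of $(X,\Delta)$ with group $H$.

**Proposition 4.** *Let $(V,\Gamma)$ be either of the two presentations. There is a cobordism with group $\Gamma\times H$ whose ends are $M_\infty=V\times H$ and an $(H\times T)$-equivariant principal $\Gamma$-bundle $M_0=\widetilde R$ over $R$.*

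*Proof.* Put $Q=V/\Gamma$. All constructions below are equivariant.

**Step 1: $Y$ is a blow-up of $Q$.** Let $f:Y\to Q$ be the projection and let $A$ be ample on $Y$. The finite quotient $Q$ is normal and $\mathbb Q$-factorial, so $A'=A-f^*f_*A$ is defined, exceptional and $f$-ample. For $m$ sufficiently large and divisible, $I=f_*\mathcal O_Y(mA')$ is an ideal sheaf whose blow-up is $Y$. It is trivial on $U$. It is $T$-invariant because the connected group $T$ preserves each exceptional divisor.

**Step 2: put $Y$ over $t=0$.** Let $L$ be the total space of a line bundle on a variety $Q'$, and blow up $L$ along a subscheme $J$ of its zero section. The result contains, as an open set, a line bundle over $\operatorname{Bl}_JQ'$ whose zero section is the strict transform of $Q'$. On this open set the exceptional divisor is pulled back from $\operatorname{Bl}_JQ'$. To see this, let $J=(f_1,\dots,f_l)$ locally and let $y$ be the fibre coordinate. The open set is the union of the $f_i$-charts, with fibre coordinates $y/f_i$.

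Start with $Q\times\mathbb A^1\subset Q\times\mathbb P^1$. Blow up the subscheme of $Q\times0$ defined by $I$, so that the zero section becomes $Y$. Then blow up $E_1,\dots,E_r$ in turn, inside the zero section. We obtain a variety $B$, with Cartier divisors $C_1,\dots,C_r$ given by the total transforms of the last $r$ exceptional divisors. It has these properties:

- $B\to Q\times\mathbb P^1$ is projective, and is an isomorphism away from $(Q\setminus U)\times0$. The $C_i$ lie over that set.
- $B$ contains, as an open set, a line bundle $L$ over $Y$ whose fibres are scaled by $S$. The divisor $C_i|_L$ is the pullback of $E_i$.
- On $L$, the function $t$ is regular and vanishes exactly on the zero section and over $\bigcup E_i$.

**Step 3: take roots and normalize.** The part of $V\times_QR(B)$ where $t\ne0$ is
$$O_\infty=V\times(\mathbb P^1\setminus0)\times H.$$
Let $W$ be the normalization of its closure. It is finite over $R(B)$ and maps to $V$.

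Now consider the $\Gamma$-cover $V|_U\times H$ of $U\times H\subset R$. Its monodromy around $\{\rho_i=0\}$ is the $N$-th power of the monodromy around $E_i$. This is trivial, because $|\Gamma|$ divides $N$. So the cover extends to a principal $\Gamma$-bundle $\widetilde R\to R$.

We have $R(L)=R\times_YL$. By uniqueness of normalization, the part of $W$ over $L$ is therefore
$$O_0=\widetilde R\times_YL,$$
a line bundle over the smooth variety $\widetilde R$.

**Step 4: resolve.** The open set $O=O_0\cup O_\infty$ is smooth. It contains the whole preimage $V|_U\times\mathbb P^1\times H$ of $U$, and $O_0\cap O_\infty$ is the preimage of $U\times\mathbb C^*$. Give $O$ the boundary consisting of:

- in $O_0$, the zero section $M_0=\widetilde R$ and the divisors $\{\rho_i=0\}$;
- in $O_\infty$, the divisor $M_\infty=\{t=\infty\}=V\times H$ and the pullback of the boundary of $V$.

The first family misses $O_\infty$ and the second misses $O_0$, so this is a boundary on $O$. Resolution gives $M\to W$, an isomorphism over $O$.

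The resulting boundary of $M$ contains the support of $\operatorname{div}t$. It also supports the divisor in (2), as one sees on $O_\infty=\{t\neq0\}$. Split its members into $G$-orbits of components, so that each has a single log discrepancy. Then $M$ is a model. The divisors $M_0$ and $M_\infty$ are fixed by $S$, and $t$ has orders $1$ and $-1$ along them.

**Step 5: positivity.** Let $D'$ be any other component of the boundary, with log discrepancy $a'$. It lies over $X\setminus U$, so it does not dominate $V$. At a general point of its image, choose coordinates $y_1,\dots,y_n$ on $V$ such that $y_1$ vanishes on the image and the boundary of $V$ is a union of coordinate hyperplanes.

By (2) for $V$, the number $a'-1$ is the order along $D'$ of the pullback of
$$y_1^{b_1}\cdots y_n^{b_n}\cdot\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_n}{y_n}\wedge\frac{dt}t .$$
Here each $b_i$ is $1$ or a log discrepancy of $V$, and so is positive. A wedge of logarithmic differentials has at most a simple pole along any divisor. Hence
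$$a'\ \ge\ \sum_i b_i\operatorname{ord}_{D'}y_i\ >\ 0.$$
So $M$ is a cobordism. ∎

## 6. Proof of Theorem 1

Let $(V,\Gamma)$ be either presentation. Since $[(V\times H)/H]=V$, Propositions 3 and 4 give
$$\mathcal E(V)=\mathcal E(V\times H)=\mathcal E(\widetilde R).$$

Let $(g,h,Z)$ be a sector of $R$, and let $m\in\widetilde R$ lie over $Z$. There are unique $\gamma,\gamma'\in\Gamma$ such that $\gamma gs$ and $\gamma'hs'$ fix $m$. They commute, because their commutator fixes $m$ and $\Gamma$ acts freely.

Thus the sectors of $\widetilde R$ form a $|\Gamma|$-sheeted covering of the sectors of $R$. Since $\widetilde R\to R$ is étale, the log discrepancies agree and the integrands are pulled back. The factor $1/|\Gamma|$ in (5) then gives $\mathcal E(\widetilde R)=\mathcal E(R)$.

Therefore $\mathcal E(V_1)=\mathcal E(R)=\mathcal E(V_2)$. By (6), this proves Theorem 1, and with it Corollary 2. ∎
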